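\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Eval}{\textsf{Eval}}
\newcommand{\Build}{\textsf{Build}}
\newcommand{\Push}{\textsf{Push}}
\newcommand{\Pop}{\textsf{Pop}}
\newcommand{\Shrink}{\textsf{Shrink}}
\newcommand{\Remove}{\textsf{Remove}}
\newcommand{\Max}{\textsf{Max}}

\title{Dynamic Hausdorff Distance and Discrete 1-Center\\ in Near Square-Root Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hausdorff distance between two point sets is the largest distance from a point of either set to its nearest neighbor in the other. A discrete 1-center of a point set is a member whose farthest neighbor is as close as possible. We study the problem of maintaining these exactly, for $n$ points in the plane, under insertions and deletions. The best known amortized update time for both problems is about $n^{5/6}$ [Chan, SoCG 2019]. We give a deterministic data structure with $O(n\log^2 n)$ space and $O(n^{1/2+\eps})$ amortized update time, for any constant $\eps>0$. We also prove that update time $O(n^{1/2-\eps})$ for either problem would give a truly subcubic algorithm for online matrix-vector multiplication (OMv). Thus, under the OMv conjecture, both problems have exponent exactly $1/2$. The main new ingredient is a partition tree that stores answers for every prefix of a stack of planar subdivisions, together with a pruning rule whose branching factor is bounded by the crossing number of circles.
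\end{abstract}

\section{Introduction}\label{sec:intro}
The \emph{Hausdorff distance} is the standard measure of how much two point sets $P$ and $Q$ differ. Its directed version asks for the point of $P$ that is farthest from its nearest neighbor in $Q$. Exchanging the words ``nearest'' and ``farthest'' gives the \emph{discrete 1-center problem}, which asks for the smallest disk that contains $P$ and is centered at a point of $P$. For $n$ points in the plane, Voronoi diagrams and point location solve both problems in $O(n\log n)$ time.

Here we consider the \emph{fully dynamic} versions, where the exact answer must be maintained while points are inserted and deleted in an order that is not known in advance. The related min-min and max-max problems, bichromatic closest pair and diameter, have polylogarithmic amortized update time~\cite{Eppstein95,Chan10,Chan20}. Those solutions rely on a symmetry between the two sets that a max-min problem lacks.

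Two simple solutions illustrate the difficulty. First, we can keep the points of $P$ in a heap ordered by their distance to $Q$. With a dynamic nearest neighbor structure on $Q$, an update to $P$ then takes polylogarithmic time. However, one update to $Q$ may change every key in the heap. Second, we can store $P$ in a range searching structure, triangulate the Voronoi diagram of $Q$, and find the relevant point of each triangle in about $\sqrt n$ time. However, one update to $Q$ may change $\Omega(n)$ triangles.

Chan~\cite{Chan03} obtained the first sublinear bounds, under the assumption that the deletion time of a point is revealed when it is inserted. He later removed this assumption~\cite{Chan20}, achieving amortized update time $O(n^{5/6+\eps})$, and noted that $O(n^{3/4+\eps})$ is possible when deletion times are known. To our knowledge neither bound has been improved since, and the right exponent has remained unknown.

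We show that update time $O(n^{1/2+\eps})$ is possible in the fully dynamic setting, and we give a conditional lower bound with the same exponent.

\subsection{Setup and Results}
For nonempty finite sets $P,Q\subset\R^2$, define
\[
\vec H(P,Q)=\max_{p\in P}\min_{q\in Q}\|p-q\|
\qquad\text{and}\qquad
H(P,Q)=\max\{\vec H(P,Q),\vec H(Q,P)\},
\]
where $\|\cdot\|$ is the Euclidean norm. These are the \emph{directed Hausdorff distance} and the \emph{Hausdorff distance}. The \emph{eccentricity} of a point $p\in P$ is $\max_{q\in P}\|p-q\|$. A \emph{discrete 1-center} of $P$ is a point of $P$ with minimum eccentricity, and this minimum is the \emph{radius} of $P$. An \emph{update} inserts a point into, or deletes a point from, one of the sets. The sets are initially empty. Our main result is the following.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there is a deterministic data structure with $O(n\log^2 n)$ space and $O(n^{1/2+\eps})$ amortized update time that maintains
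\begin{enumerate}[(i)]
\item the directed and undirected Hausdorff distances between two planar point sets of total size $n$, or
\item a discrete 1-center and the radius of a planar set of $n$ points.
\end{enumerate}
\end{theorem}

The answer is stored explicitly after every update. Theorem~\ref{thm:main} lowers the exponent of the update time from $5/6$ to $1/2$. It also improves the exponent $3/4$ for known deletion times.

Our second result is a reduction from \emph{online matrix-vector multiplication} (OMv)~\cite{HKNS15}. In this problem we are given a Boolean $k\times k$ matrix $M$ followed by $k$ Boolean vectors, and we must output the Boolean product of $M$ with each vector before seeing the next.

\begin{theorem}\label{thm:lower}
Suppose that the Hausdorff distance, a discrete 1-center, or the radius can be maintained for $n$ points in the plane in $O(n^{1/2-\eps})$ amortized time per update, for a constant $0<\eps\le 1/2$. Then OMv can be solved in $O(k^{3-2\eps})$ time in the same model of computation. This holds even if all coordinates are rational numbers of $O(\log n)$ bits.
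\end{theorem}

Hence the exponent in Theorem~\ref{thm:main} is optimal under the OMv conjecture. The same reduction multiplies two given Boolean matrices using an update sequence that is known in advance. So, independently of the OMv conjecture, a combinatorial solution with exponent below $1/2$ would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication, even if it only works offline.

\subsection{Techniques}
We view Chan's dynamic nearest neighbor structure~\cite{Chan10} as a \emph{stack} of polylogarithmically many planar subdivisions, which we call layers. Each cell of a layer has a constant number of candidates from $Q$, and the nearest neighbor of any point is a candidate of one of the cells containing it. Unlike the Voronoi diagram, the stack changes in only polylogarithmically many cells per update, amortized. The obstacle is that the distance of a point to $Q$ depends on all layers at once, and a new cell may overlap many old ones.

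We never compute this overlay. Instead, we build a partition tree on $P$. For each layer, the nodes whose points are separated by that layer store the answers for their children with respect to this layer \emph{and all layers below it}. Each cell is responsible for about $\sqrt n$ of these tables.

To evaluate a node we use its highest table. The layers above this table do not separate the points of the node, so they contribute only a few candidates. The table and the candidates give a lower and an upper bound for each child, and we recurse on the children whose upper bound exceeds the best lower bound. The key observation is that each such child is split by one of a few congruent circles centered at the candidates. The crossing number of the partition therefore bounds the branching, and an evaluation takes about $\sqrt n$ time.

Deleting a candidate from an old cell may invalidate many tables of newer layers. We show that, apart from the tables along the boundary of the cell, each table is invalidated in this way only polylogarithmically often during its lifetime. This work can thus be paid for when the table is created.

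\subsection{Related Work}
The closest work is that of Chan~\cite{Chan03,Chan20}. His fully dynamic solution periodically rebuilds one large structure and handles recent or problematic points separately, with range queries for each of them after every update. Its exponent $5/6$ results from balancing these costs. Approximate Hausdorff distances can be maintained much faster; see Chan and Skrepetos~\cite{CS17}.

Dynamic planar nearest neighbor search with polylogarithmic update and query time is due to Chan~\cite{Chan10}, with later refinements in~\cite{KMRSS20,Chan20,Wang26}. Section~\ref{sec:sites} is a variant of this structure. The hierarchy of shallow cuttings, the pruning of frequent sites, and the deletion counters are all Chan's. We include a proof because we need properties of the representation, and not only its query interface. We also use the partition theorem of Agarwal and Matou\v{s}ek~\cite{AM94} and the logarithmic method of Bentley and Saxe~\cite{BS80}. Pruning a spatial tree with lower and upper distance bounds is a common heuristic for computing Hausdorff distances (see, e.g.,~\cite{NJS11}). In our setting it has a worst-case guarantee.

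Dallant and Iacono~\cite{DI22} proved conditional lower bounds for many other dynamic geometric problems, including variants of the largest empty disk problem. Our reduction follows their general scheme: encode the matrix as a grid, select a set of columns, and isolate one row with a constant number of updates. Several hypotheses related to OMv were recently refuted by algebraic methods~\cite{AV26}, and we therefore state Theorem~\ref{thm:lower} as an unconditional reduction.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the two geometric results that we use. Section~\ref{sec:query} describes the tables and the query algorithm for a fixed stack of layers, and Section~\ref{sec:update} shows how to maintain the tables when the stack changes. Section~\ref{sec:dynamic} turns insertions and deletions into stack operations and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

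\section{Preliminaries}\label{sec:prelim}

\paragraph{A common formulation.}
We call the elements of $Q$ \emph{sites}. Fix a sign $\sigma\in\{+1,-1\}$. For a point $x$, a site $q$, and a set of sites $S$, let
\[
\varphi(x,q)=\sigma\|x-q\|^2
\qquad\text{and}\qquad
\varphi(x,S)=\min_{q\in S}\varphi(x,q).
\]
A minimum over the empty set is $+\infty$. We will maintain
\[
\Phi(P,Q)=\max_{p\in P}\varphi(p,Q)
\]
and a point of $P$ attaining the maximum. For $\sigma=+1$ we have $\Phi(P,Q)=\vec H(P,Q)^2$, so two instances give $H(P,Q)$. For $\sigma=-1$, the value $-\Phi(P,P)$ is the squared radius of $P$, and a maximizer is a discrete 1-center.

\paragraph{Model and conventions.}
We work on the real RAM. It suffices to handle a sequence of at most $n$ updates that starts from empty sets, where $n\ge2$ is known in advance, in total time $O(n^{3/2+\eps})$ and space $O(n\log^2n)$. Indeed, we can work in phases. A phase that begins with $m$ points inserts them one by one into a new structure and then serves the next $\max\{1,\lfloor m/2\rfloor\}$ updates. From now on $n$ denotes the bound on the number of updates. A point that is deleted and inserted again counts as a new object. Logarithms have base $2$ unless stated otherwise, and $\Ot$ hides factors $\log^{O(1)}n$ whose exponent may depend on $\eps$.

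\paragraph{Ranges and partitions.}
A \emph{range} is an open or closed disk or halfplane, or the complement of one. We allow disks that are empty or consist of one point. For either sign $\sigma$, every set $\{x:\varphi(x,q)\le t\}$ with $t\in\R$ is a range. A range \emph{splits} a finite set $X$ if it contains some but not all points of $X$. On a finite set, every range induces the same bipartition as some closed disk. The planar case of the partition theorem for semialgebraic ranges therefore gives the following.

\begin{lemma}[Agarwal and Matou\v{s}ek~\cite{AM94}]\label{lem:partition}
There is a constant $c_0\ge1$ with the following property. For every constant $u\ge2$, any set of $m$ points in the plane can be partitioned in $O(m)$ time into at most $c_0u$ classes, each of size at most $\max\{1,m/u\}$, such that every range splits at most $c_0\sqrt u$ classes.
\end{lemma}

\paragraph{Shallow cuttings.}
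A \emph{subdivision} is a partition of the plane into possibly unbounded triangles, called \emph{cells}. A point $x$ on an edge is assigned to the triangle containing $x+(\eta,\eta^2)$ for all sufficiently small $\eta>0$. Each cell is then the intersection of at most three open or closed halfplanes, its \emph{defining halfplanes}. We store each subdivision with a linear-space point location structure that has logarithmic query time.

For a set $A$ of sites, let $\rank_A(x,q)$ be the number of sites $q'\in A$ with $\varphi(x,q')<\varphi(x,q)$. The function $\varphi(x,q)-\sigma\|x\|^2$ is affine in $x$. Hence each site corresponds to a plane in $\R^3$, and ranks correspond to levels in the arrangement of these planes. Projecting a vertical shallow cutting of the planes to $\R^2$ gives the following.

\begin{lemma}[Matou\v{s}ek~\cite{Mat92}; Chan and Tsakalidis~\cite{CT16}]\label{lem:cutting}
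There is a constant $c\ge1$ with the following property. Given a set $A$ of $m$ sites and an integer $1\le k\le m$, we can deterministically compute in $O(m\log(2m))$ time a subdivision with at most $cm/k$ cells and a list of at most $ck$ sites of $A$ for each cell. For every point $x$, the list of the cell containing $x$ includes all $q\in A$ with $\rank_A(x,q)<k$.
\end{lemma}

As usual, Lemma~\ref{lem:cutting} presupposes general position, which we ensure by symbolically perturbing the sites. A maximizer for the perturbed sites is also a maximizer for the original ones.

\section{Maximizing over a Stack of Layers}\label{sec:query}
In this section and the next we fix a nonempty set $X$ of at most $n$ points. Each point of $X$ is either \emph{present} or \emph{removed}. The sites are given indirectly, by a stack of layers. We first define this representation, then the data structure, and then the query algorithm.

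\subsection{Layers}
A \emph{layer} is a subdivision in which every cell $\tau$ has a set $K(\tau)$ of at most $c$ sites, its \emph{candidates}. We number the layers of a stack $1,\dots,\lambda$ from bottom to top, and assume that the height $\lambda$ never exceeds a bound $L=O(\log^2n)$. Layer $j$ defines the function
\[
g_j(x)=\varphi(x,K(\tau)),\qquad\text{where $\tau$ is the cell of layer $j$ containing $x$.}
\]
For $p\in X$, let $f_0(p)=+\infty$ if $p$ is present and $f_0(p)=-\infty$ if $p$ is removed. For $1\le j\le\lambda$, let
\[
f_j(p)=\min\{f_{j-1}(p),\,g_j(p)\}.
\]
Thus $f_j$ takes the lowest $j$ layers into account. The query $\Max$ asks for $\max_{p\in X}f_\lambda(p)$ and a point attaining it.

\subsection{Data Structure}

\paragraph{Partition Tree.}
Let $h>5/\eps$ be a constant integer and let $\delta=1/h$. Choose a constant $u\ge2$ with $c_0\le u^\delta$, and define
\[
z=\lceil\delta\log_un\rceil,\qquad r=u^z,\qquad \Delta=r^2,\qquad \rho=r^{1/2+\delta},\qquad U=\Delta^2\rho^h .
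\]
Since $n^\delta\le r\le un^\delta$, we have $U=O(n^{1/2+5\delta})$.

\begin{lemma}\label{lem:tree}
In $O(|X|\log n)$ time we can build a rooted tree of depth at most $h$, with a nonempty set $X_\nu$ for each node $\nu$, such that:
\begin{enumerate}[(i)]
\item The root has the set $X$, each leaf has a single point, and the sets of the children of an internal node $\nu$ partition $X_\nu$.
\item Every internal node has at least $2$ and at most $\Delta$ children.
\item Every range splits the sets of at most $\rho$ children of any node.
\end{enumerate}
\end{lemma}
\begin{proof}
To obtain the children of a node with $m\ge2$ points, apply Lemma~\ref{lem:partition} recursively for $z$ rounds. This produces at most $(c_0u)^z\le\Delta$ classes, each of size at most $\max\{1,m/r\}<m$. A class can be split by a range only if the class it came from is split. Hence every range splits at most $(c_0\sqrt u)^z\le\rho$ of the final classes. The depth is at most $h$ because $r^h\ge n$. Each of the at most $hz=O(\log n)$ rounds takes $O(|X|)$ time.
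\end{proof}

We say that a range splits $\nu$ if it splits $X_\nu$. The tree and the sets $X_\nu$ never change; in particular, removed points stay in them. For $0\le j\le\lambda$, define
\[
F_j(\nu)=\max_{p\in X_\nu}f_j(p).
\]

\paragraph{Stored Information.}
The data structure consists of the partition tree and the following.
\begin{itemize}
\item For each node $\nu$, the convex hull and the nearest- and farthest-point Voronoi diagrams of $X_\nu$, with point location structures. In $O(\log n)$ time these give the minimum and maximum of $\varphi(p,q)$ over $p\in X_\nu$ for any site $q$. They also tell whether a given halfplane contains, avoids, or splits $X_\nu$.
\item For each $0\le j\le\lambda$, a set $C_j$ of internal nodes.
\item For each $0\le j\le\lambda$ and $\nu\in C_j$, a \emph{table} $T_j(\nu)$ with one entry for each child of $\nu$.
\end{itemize}
We require three invariants.
\begin{description}
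\item[(I1)] The set $C_0$ contains all internal nodes, and every $C_j$ is closed under taking parents.
\item[(I2)] If $j\ge1$ and $\nu\notin C_j$, then $X_\nu$ lies in a single cell of layer $j$.
\item[(I3)] For every $\nu\in C_j$ and every child $\mu$ of $\nu$, the entry of $T_j(\nu)$ for $\mu$ is $F_j(\mu)$.
\end{description}

\paragraph{Space Analysis.}
Each point belongs to at most $h+1$ sets $X_\nu$, so the tree and the geometric structures take $O(|X|)$ space. For each $j$, the tables have at most one entry per node. Each node also has an array of $L+1$ pointers to its tables. The total space is $O(|X|L)$.

\subsection{Query Algorithm}
The following procedure $\Eval(j,\nu)$ computes $F_j(\nu)$ for any node $\nu$ and any $0\le j\le\lambda$. If $\nu$ is a leaf, we locate its point $p$ in layers $1,\dots,j$ and return $f_j(p)$. Otherwise we do the following.
\begin{enumerate}
\item Find the largest $i\le j$ with $\nu\in C_i$. It exists by (I1).
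\item By (I2), each of the layers $i+1,\dots,j$ has a cell containing all of $X_\nu$. Find these cells by locating any point of $X_\nu$, and let $S$ be the union of their candidate sets.
\item For each child $\mu$ of $\nu$, read $F_i(\mu)$ from $T_i(\nu)$ and compute
\begin{align*}
\alpha(\mu)&=\min_{q\in S}\ \min_{p\in X_\mu}\varphi(p,q), & \lo(\mu)&=\min\{F_i(\mu),\alpha(\mu)\},\\
\beta(\mu)&=\min_{q\in S}\ \max_{p\in X_\mu}\varphi(p,q), & \hi(\mu)&=\min\{F_i(\mu),\beta(\mu)\}.
\end{align*}
\item Let $t$ be the maximum of $\lo(\mu)$ over all children $\mu$. Call $\Eval(j,\mu)$ for each child with $\hi(\mu)>t$. Return the maximum of $t$ and the results of these calls.
\end{enumerate}
Note that $\Eval(j,\nu)$ reads only tables at nodes in the subtree of $\nu$.

To answer $\Max$, we call $\Eval$ on the root with $j=\lambda$. To find a maximizing point we walk down from the root. At each node we evaluate all children and move to one of largest value.

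\paragraph{Correctness.}
We use induction on the height of $\nu$. Leaves are handled directly. Let $\nu$ be internal and let $\mu$ be a child of $\nu$. By the choice of $S$, every $p\in X_\mu$ satisfies
\[
f_j(p)=\min\{f_i(p),\varphi(p,S)\}
\qquad\text{and}\qquad
\alpha(\mu)\le\varphi(p,S)\le\beta(\mu).
\]
Taking the maximum over $p\in X_\mu$ gives
\[
\lo(\mu)\le F_j(\mu)\le\hi(\mu).
\]
It follows that $t\le F_j(\nu)$ and that every skipped child has $F_j(\mu)\le t$. The other children are evaluated exactly by induction. Hence the procedure returns $F_j(\nu)$.

\paragraph{Time Analysis.}
The following lemma bounds the branching.

\begin{lemma}\label{lem:branch}
Step 4 makes at most $cL\rho$ recursive calls.
\end{lemma}
\begin{proof}
Let $\mu$ be a child with $\hi(\mu)>t$. Then $F_i(\mu)>t$ and $\beta(\mu)>t$. By the definition of $t$ we have $\min\{F_i(\mu),\alpha(\mu)\}\le t$, and therefore $\alpha(\mu)\le t$. In particular, $S$ is nonempty and $t$ is finite. Let $q\in S$ attain the minimum in the definition of $\alpha(\mu)$. Then
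\[
\min_{p\in X_\mu}\varphi(p,q)=\alpha(\mu)\le t<\beta(\mu)\le\max_{p\in X_\mu}\varphi(p,q).
\]
So the range $\{x:\varphi(x,q)\le t\}$ splits $\mu$. The threshold $t$ is the same for all children of $\nu$, so only $|S|\le cL$ ranges arise in this way. By Lemma~\ref{lem:tree}, each of them splits at most $\rho$ children.
\end{proof}

Apart from its recursive calls, a call takes $O(\Delta L\log n)$ time. If $\nu$ has depth $d$, the recursion has depth at most $h-d$. Since $h$ is a constant, $\Eval(j,\nu)$ takes time
\begin{equation}\label{eq:eval}
O\bigl(\Delta L\log n\cdot(cL\rho)^{h-d}\bigr)=\Ot\bigl(\Delta\rho^{h-d}\bigr).
\end{equation}
A $\Max$ query starts at most $h\Delta+1$ evaluations and thus takes $\Ot(U)$ time.

\section{Updating the Tables}\label{sec:update}
We now show how to maintain the invariants under the following operations.
\begin{itemize}
\item $\Build$: construct the data structure for $X$ and the current stack, with all points present.
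\item $\Push$: put a new layer on top of the stack.
\item $\Pop$: discard the top layer.
\item $\Shrink(k,\tau,q)$: remove the candidate $q$ from the cell $\tau$ of layer $k$. This layer can be anywhere in the stack.
\item $\Remove(p)$: change the point $p\in X$ from present to removed.
\end{itemize}

\begin{lemma}\label{lem:ops}
The operation $\Build$ takes $\Ot(|X|U)$ amortized time, and pushing a layer with $b$ cells takes $\Ot(bU)$ amortized time. Each $\Pop$, $\Shrink$, $\Remove$, and $\Max$ takes $\Ot(U)$ amortized time.
\end{lemma}

\subsection{Update Algorithm}
To \emph{refresh} a table $T_j(\nu)$, we call $\Eval(j,\mu)$ for every child $\mu$ of $\nu$ and store the results. Each operation first makes its change, adjusts the sets $C_j$, and selects some tables. It then refreshes the selected tables in order of decreasing depth of their nodes. The details are as follows.
\begin{itemize}
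\item $\Build$. Construct the tree and the geometric structures. For each $0\le j\le\lambda$, let $C_j$ consist of all internal nodes. Select all tables.

\item $\Push$. Let $j$ be the index of the new layer. Let $C_j$ consist of the nodes that are split by at least one defining halfplane of a cell of this layer. We find them by one traversal per halfplane, which starts at the root and descends only into split nodes. Select $T_j(\nu)$ for all $\nu\in C_j$.

\item $\Pop$. Discard the set $C_j$ of the top layer and its tables. Select nothing.

\item $\Shrink(k,\tau,q)$. Call a node $\nu$ \emph{outside} if $X_\nu$ is disjoint from some defining halfplane of $\tau$, \emph{inside} if $X_\nu\subseteq\tau$, and a \emph{boundary node} otherwise. For each $j\ge k$, select $T_j(\nu)$ for all inside and boundary nodes $\nu\in C_j$. The children of an outside node are outside, so by (I1) the selected nodes are closed under taking parents. We find them by one traversal from the root for each $j$.

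\item $\Remove(p)$. Select all tables at the ancestors of the leaf of $p$.
\end{itemize}

\paragraph{Correctness.}
Only $\Build$ and $\Push$ create sets $C_j$, and the cells of a layer never change. After $\Build$, (I1) and (I2) hold trivially. After $\Push$, (I1) holds because the parent of a split node is split. If no defining halfplane of the new layer splits $\nu$, then all points of $X_\nu$ lie in the same defining halfplanes and hence in the same cell. This gives (I2).

For (I3), we check that every new or outdated table is selected. A $\Push$ or $\Pop$ does not change $f_j$ for any other layer $j$, because $f_j$ depends only on layers $1,\dots,j$. The operation $\Shrink(k,\tau,q)$ changes $f_j(p)$ only if $j\ge k$ and $p\in\tau$, and an outside node has no point in $\tau$. The operation $\Remove(p)$ changes values only at $p$.

Refreshing $T_j(\nu)$ reads only tables at proper descendants of $\nu$. Each of these was either already correct or refreshed earlier. Hence every refresh is correct, and (I3) holds at the end of the operation.

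\paragraph{Time Analysis.}
Give a node $\nu$ of depth $d$ the \emph{weight} $w(\nu)=U/\rho^d=\Delta^2\rho^{h-d}$. By~\eqref{eq:eval}, refreshing a table at $\nu$ takes $\Ot(w(\nu))$ time. This also covers the $O(\Delta\log n)$ time that a traversal spends testing the children of $\nu$.

By Lemma~\ref{lem:tree}, a halfplane splits at most $\rho^d$ nodes of depth $d$. Split nodes are internal, so they have depth less than $h$. Therefore every halfplane $\gamma$ satisfies
\begin{equation}\label{eq:weight}
\sum_{\nu\text{ split by }\gamma}w(\nu)\le hU.
\end{equation}

The tree has fewer than $|X|$ internal nodes, so $\Build$ creates tables of total weight at most $(L+1)|X|U$. By~\eqref{eq:weight}, pushing a layer with $b$ cells creates tables of total weight at most $3bhU$, and its traversals take $\Ot(bU)$ time. A $\Remove$ refreshes at most $h(L+1)$ tables. We charge the work of $\Pop$ to the creation of the discarded tables.

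It remains to consider $\Shrink(k,\tau,q)$. A boundary node is not contained in some defining halfplane of $\tau$, and it is not disjoint from this halfplane either, so it is split by it. By~\eqref{eq:weight}, the selected tables at boundary nodes have total weight at most $3LhU$.

There may be many inside nodes, and we charge the refresh of a table at an inside node to the table itself. Consider a table $T_j(\nu)$ from its creation until it is discarded. During this time layer $j$ stays on the stack, and hence so do layers $1,\dots,j-1$. The table is charged by $\Shrink(k,\tau,q)$ only if $k\le j$ and $X_\nu\subseteq\tau$. Each of these $j$ layers has at most one cell containing $X_\nu$, and this cell can lose a candidate at most $c$ times. So the table is charged at most $cL$ times, for a total of $\Ot(w(\nu))$. We add this amount to the cost of the operation that creates the table. This proves Lemma~\ref{lem:ops}.

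\section{Insertions and Deletions}\label{sec:dynamic}
We first represent a changing set of sites by a stack of layers. We then add insertions into $P$ and combine the pieces.

\subsection{Maintaining the Sites}\label{sec:sites}
The construction in this subsection is Chan's~\cite{Chan10,Chan20}, arranged so that its parts form a stack.

\begin{lemma}\label{lem:stack}
During any sequence of at most $n$ updates to an initially empty set $Q$, we can maintain a stack of layers by $\Push$, $\Pop$, and $\Shrink$ operations, in $\Ot(n)$ total time and $O(n\log^2n)$ space, such that:
\begin{enumerate}[(i)]
\item The height of the stack is always $O(\log^2n)$.
\item The layers that are ever pushed have $\Ot(n)$ cells in total.
\item After each update, $\min_jg_j(x)=\varphi(x,Q)$ for all $x\in\R^2$.
\end{enumerate}
\end{lemma}

\paragraph{Groups.}
From a set $A\subseteq Q$ of $m\ge1$ sites we build a \emph{group} as follows. Let $\ell=\lceil\log m\rceil$, and let $k_i=2^{\ell-i}$ for $0\le i\le\ell$. The group has levels $0,\dots,\ell$, each of which is a subdivision with a list of sites for every cell. Level $0$ has the whole plane as its only cell, with the list $A$. Set $A_{-1}=A_0=A$. For $i=1,\dots,\ell$ we do the following.
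\begin{enumerate}
\item Apply Lemma~\ref{lem:cutting} to $A_{i-1}$ and $k_i$ to get the cells and lists of level $i$.
\item Call a site \emph{heavy} if it occurs in more than $2c^2\ell$ of these lists. Remove the heavy sites from the lists of level $i$, and let $A_i$ be $A_{i-1}$ without the heavy sites.
\end{enumerate}
The lists in step 1 have total size at most $c^2m$, so each level has at most $m/(2\ell)$ heavy sites. Hence $|A_i|\ge m/2$ for all $i$. Since $k_1<m$ and $k_i<m/2$ for $i\ge2$, the condition $k_i\le|A_{i-1}|$ of Lemma~\ref{lem:cutting} always holds. A list of level $i$ has at most $ck_i$ sites, and each site occurs in $O(\log^2n)$ lists of the group. Moreover, for every point $x$ and every $0\le i\le\ell$,
\begin{equation}\label{eq:list}
\text{the level-$i$ list of the cell containing $x$ includes all $q\in A_i$ with $\rank_{A_{i-1}}(x,q)<k_i$.}
\end{equation}

The lists are not changed after the construction. The \emph{layer} of the group is the subdivision of level $\ell$, where the candidates of a cell are the sites in its list that are still in $Q$. Since $k_\ell=1$, a cell has at most $c$ candidates. Every list of a level $i<\ell$ has a \emph{counter}, initially zero. The sites of $A_\ell$ are initially \emph{active} in the group. A site that becomes inactive in a group never becomes active in that group again. Each site stores pointers to the lists that contain it.

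\paragraph{Batches.}
To build a \emph{batch} from a set $A$, we build a group from $A$, then a group from $A\setminus A_\ell$, and so on until no sites remain. The number of sites at least halves each time. Thus a batch has $O(\log n)$ groups, which are built from sets of total size at most $2|A|$. Every site of $A$ is active in exactly one of them.

Each batch has a nonnegative integer \emph{tier}, and the current batches have distinct tiers. The stack consists of the layers of all their groups, with the batches in order of decreasing tier from bottom to top. To \emph{place} a site $q$, let $a$ be the smallest unused tier. We discard the batches of tiers $0,\dots,a-1$ and pop their layers, which are the topmost ones. We then build a batch of tier $a$ from $q$ and the sites that were active in the discarded batches, and push its layers.

\paragraph{Update Algorithm.}
To insert a site, we place it. To delete a site $q$, we do the following.
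\begin{enumerate}
\item Make $q$ inactive, and apply $\Shrink$ to every cell that has $q$ as a candidate.
\item In every group, increment the counter of each list that contains $q$ and has a counter. When the counter of a list of level $i$ reaches $k_{i+1}$, the list \emph{expires}: its sites that are active in this group become inactive and enter a queue.
\item Place the sites in the queue one at a time.
\end{enumerate}

\paragraph{Correctness.}
After each update, every site of $Q$ is active in exactly one group, and all candidates belong to $Q$. The second fact gives $\min_jg_j(x)\ge\varphi(x,Q)$, with equality if $Q$ is empty.

For the other inequality, fix $x$ and let $q\in Q$ minimize $\varphi(x,q)$. Consider the group in which $q$ is active, so that $q\in A_\ell$. We show by induction that
\begin{equation}\label{eq:rank}
\rank_{A_{i-1}}(x,q)<k_i\qquad\text{for } i=0,\dots,\ell.
\end{equation}
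This holds for $i=0$ because $k_0\ge m$. Suppose that it holds for some $i<\ell$, and let
\[
B=\{q'\in A_i:\varphi(x,q')<\varphi(x,q)\}.
\]
Every site of $B$ has smaller rank in $A_{i-1}$ than $q$. By~\eqref{eq:list}, the level-$i$ list of the cell containing $x$ includes $q$ and all of $B$. The sites of $B$ were in $Q$ when the group was built, and by the choice of $q$ they have all been deleted since. So the counter of this list is at least $|B|$. The list has not expired, since $q$ is still active in the group. Therefore $\rank_{A_i}(x,q)=|B|<k_{i+1}$, which proves~\eqref{eq:rank}.

By~\eqref{eq:rank} and~\eqref{eq:list} with $i=\ell$, the site $q$ is a candidate of the cell containing $x$ in the layer of this group. This proves~(iii).

\paragraph{Time and Space Analysis.}
Let $N$ be the total number of placements. An update causes at most $n$ of them, so $N\le n^2$. The tiers behave like the bits of a binary counter that is incremented at each placement. Hence there are $O(\log n)$ batches and $O(\log^2n)$ groups at any time, which proves~(i).

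It follows that a deletion increments $O(\log^4n)$ counters. Placing a site increments none. A list of level $i$ expires at most once, after $k_{i+1}$ increments, and then causes at most $ck_i=2ck_{i+1}$ placements. So each increment accounts for at most $2c$ placements, and $N=O(n\log^4n)$.

A batch of tier $a$ is built from at most $2^a$ sites, and this happens at most $N/2^a$ times. Thus all groups together are built from sets of total size $O(N\log n)=\Ot(n)$. A group built from $m$ sites takes $\Ot(m)$ time to construct, and its layer has at most $cm$ cells. This proves~(ii) and the time bound.

Finally, a batch is built from at most $n$ sites and so takes $O(n\log n)$ space. The $O(\log n)$ batches take $O(n\log^2n)$ space in total. This proves Lemma~\ref{lem:stack}.

\subsection{Maintaining the Points}
We represent $Q$ by one stack as in Lemma~\ref{lem:stack}. We distribute $P$ over $O(\log n)$ instances of the data structure of Lemma~\ref{lem:ops} by the logarithmic method~\cite{BS80}. All instances share the stack, and each stack operation is applied to all of them.

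The instances have distinct tiers. To insert a point $p$ into $P$, let $a$ be the smallest unused tier. We discard the instances of tiers $0,\dots,a-1$ and build an instance of tier $a$ from $p$ and their present points. To delete a point from $P$, we apply $\Remove$ in its instance.

After each update we run $\Max$ on every instance and keep the largest result. By Lemma~\ref{lem:stack}(iii), every present point has $f_\lambda(p)=\varphi(p,Q)$, and every removed point has $f_\lambda(p)=-\infty$. So we obtain $\Phi(P,Q)$ and a maximizer.

\paragraph{Analysis.}
The sets passed to $\Build$ have total size $O(n\log n)$. By Lemma~\ref{lem:stack}(ii), the pushed layers have $\Ot(n)$ cells in total. Each layer is popped at most once and each cell is shrunk at most $c$ times, so there are $\Ot(n)$ $\Pop$ and $\Shrink$ operations. Each stack operation is applied to $O(\log n)$ instances. There are also at most $n$ $\Remove$ and $O(n\log n)$ $\Max$ operations. By Lemma~\ref{lem:ops}, the total time is
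\[
\Ot(nU)=\Ot(n^{3/2+5\delta})=O(n^{3/2+\eps}),
\]
because $5\delta<\eps$. The instances hold at most $n$ points in total and so use $O(nL)=O(n\log^2n)$ space. By the reductions in Section~\ref{sec:prelim}, Theorem~\ref{thm:main} follows.

\section{Lower Bound}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. It gives a lower bound under the following conjecture of Henzinger, Krinninger, Nanongkai, and Saranurak~\cite{HKNS15}.

\begin{conjecture}[OMv Conjecture]
For every constant $\eps>0$, no algorithm solves OMv on $k\times k$ matrices in $O(k^{3-\eps})$ time with error probability at most $1/3$.
\end{conjecture}

Let $M$ be the matrix, with rows and columns indexed by $1,\dots,k$. Both reductions have the same form. We first insert a point $p_{ij}$ for every entry $M_{ij}=1$, and a fixed point $s_0$. When a vector $v$ arrives, we use $O(k)$ updates so that, for $1\le j\le k$, a point $s_j$ is present exactly if $v_j=0$. Then, for each row $i$, we insert a point $w_i$, read off $(Mv)_i$ from the maintained answer, and delete $w_i$.

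Altogether we make $O(k^2)$ updates on sets of $O(k^2)$ points. With amortized update time $O(n^{1/2-\eps})$ this takes $O(k^{3-2\eps})$ time. It remains to choose the points.

\subsection{Reduction to Hausdorff Distance}
Let $y_i=k^2+2i$, and define
\[
p_{ij}=(j,\,y_i),\qquad s_j=(j,\,0)\quad(0\le j\le k),\qquad w_i=(0,\,2y_i+1).
\]
When we query row $i$, the sets are
\[
Q=\{s_0,w_i\}\cup\{s_j:v_j=0\}
\qquad\text{and}\qquad
P=Q\cup\{p_{i'j}:M_{i'j}=1\}.
\]
Since $Q\subseteq P$, we have $H(P,Q)=\vec H(P,Q)$.

\begin{lemma}\label{lem:lbH}
$H(P,Q)>y_i$ if and only if $(Mv)_i=1$.
\end{lemma}
\begin{proof}
It suffices to show that $p_{i'j}$ has distance greater than $y_i$ from $Q$ exactly if $i'=i$ and $v_j=1$. We use that $y_i\ge k^2+2$.
\begin{itemize}
\item If $i'<i$, then $\|p_{i'j}-s_0\|^2\le k^2+(y_i-2)^2\le y_i^2$.
\item If $i'>i$, then $y_i+2\le y_{i'}\le k^2+2k\le2y_i$. Hence $\|p_{i'j}-w_i\|^2\le k^2+(y_i-1)^2\le y_i^2$.
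\item If $i'=i$ and $v_j=0$, then $s_j\in Q$ and $\|p_{ij}-s_j\|=y_i$.
\item If $i'=i$ and $v_j=1$, then every $s_{j'}\in Q$ has $j'\ne j$, so $\|p_{ij}-s_{j'}\|>y_i$. Also, $\|p_{ij}-w_i\|\ge y_i+1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Reduction to Discrete 1-Center}
For the discrete 1-center, the columns become rays from the origin. For $0\le j\le k$, let
\[
a_j=\frac{j}{16k^2}
\qquad\text{and}\qquad
e_j=\left(\frac{2a_j}{1+a_j^2},\ \frac{1-a_j^2}{1+a_j^2}\right).
\]
The $e_j$ are distinct rational unit vectors with positive second coordinate. We have $e_0=(0,1)$ and $\|e_j-e_0\|\le2a_j\le1/(8k)$. Define
\[
p_{ij}=2i\,e_j,\qquad s_j=-2k\,e_j,\qquad w_i=(0,\,2k+4i-1),\qquad R_i=2k+2i.
\]
Note that $p_{ij}$ lies within distance $1/4$ of $(0,2i)$. When we query row $i$, the set is
\[
P=\{s_0,w_i\}\cup\{s_j:v_j=0\}\cup\{p_{i'j}:M_{i'j}=1\}.
\]

\begin{lemma}\label{lem:lbC}
The points of $P$ with eccentricity less than $R_i$ are exactly the points $p_{ij}$ with $M_{ij}=v_j=1$.
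\end{lemma}
\begin{proof}
Every $s_j$ has negative second coordinate, so $\|s_j-w_i\|\ge2k+4i-1\ge R_i$. Thus $w_i$ and all $s_j\in P$ have eccentricity at least $R_i$. Now consider a point $p_{i'j}\in P$.
\begin{itemize}
\item If $i'>i$, then $\|p_{i'j}-s_0\|\ge2k+2i'-1/4>R_i$.
\item If $i'<i$, then $\|p_{i'j}-w_i\|\ge2k+4i-1-2i'-1/4>R_i$.
\item If $i'=i$ and $v_j=0$, then $s_j\in P$ and $\|p_{ij}-s_j\|=R_i$.
\item If $i'=i$ and $v_j=1$, then every $s_{j'}\in P$ has $e_{j'}\ne e_j$, so $\|p_{ij}-s_{j'}\|=\|2i\,e_j+2k\,e_{j'}\|<R_i$. Furthermore, $\|p_{ij}-w_i\|\le R_i-1+1/4$, and every other matrix point is within distance $2k-2+1/2<R_i$ of $p_{ij}$.\qedhere
\end{itemize}
\end{proof}

By Lemma~\ref{lem:lbC}, we have $(Mv)_i=1$ if and only if the radius is less than $R_i$. Equivalently, the reported center is a point $p_{ij}$ of row $i$ with $v_j=1$. In both reductions all coordinates are rational numbers of $O(\log k)$ bits. This proves Theorem~\ref{thm:lower}.

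\section{Conclusion}
The Hausdorff distance and the discrete 1-center of planar point sets can be maintained exactly in near-linear space and $O(n^{1/2+\eps})$ amortized update time, and a smaller exponent would give a truly subcubic algorithm for OMv.

Some questions remain. We lose a polylogarithmic factor at each level of the partition tree, which is why the tree has constant depth and large degree. Can the factor $n^\eps$ be replaced by a polylogarithmic one? Both the stack and the tables rely on amortization. Can the same bound be achieved in the worst case? Finally, our layers rely on shallow cuttings of linear size, which exist for sites in the plane but not in higher dimensions. What is the right exponent in $\R^d$ for $d\ge3$?

\end{document}
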